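\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mteo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ch}{\rightsquigarrow}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[Finiteness of chain recurrence classes]{Finiteness of chain recurrence classes for skew products with one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $C^1$-open and dense set of step skew products with orientation preserving circle or interval fiber maps have finitely many chain recurrence classes. Each class is either hyperbolic, or robustly contains a blender and periodic orbits of both indices. This establishes, for step skew products, Bonatti's finiteness conjecture and the dichotomy between hyperbolicity and robust cycles. We extend the finiteness to H\"older skew products and to open sets of partially hyperbolic diffeomorphisms in every dimension at least three.
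\end{abstract}

\maketitle

\section{Introduction}

This paper describes how the recurrent dynamics of a typical step skew product with one-dimensional fibers decomposes. Given maps $f_1,\dots,f_k$ of the circle or of the interval, such a system has the form
\[
F(\vartheta,x)=(\sigma(\vartheta),f_{\vartheta_0}(x)),
\]
where $\sigma$ is a shift. These are the simplest systems in which contraction and expansion along one direction coexist robustly. They are also a standard source of nonhyperbolic examples \cite{GI,Ku,DG}.

Much is known about their attractors. D\'iaz and Matias \cite{DM} assume only that some infinite backward composition shrinks the fiber to a point. They obtain an invariant graph whose closure is topologically mixing, and they point out that the maximal attractor can be much larger than this closure. For generic interval fibers, Kleptsyn and Volk \cite{KV} find finitely many attracting and repelling bony graphs. Okunev and Shilin \cite{OS} prove that the Milnor attractor is generically Lyapunov stable. For circle fibers, Kleptsyn, Kudryashov, and Okunev \cite{KKO} show that a typical system is robustly minimal or has an absorbing domain. None of these results bounds the number of recurrent pieces of saddle type, which may lie in the gaps of an attracting graph and accumulate on it. Barrientos and Raibekas \cite{BR} obtained a spectral decomposition for pairs of maps close to the identity.

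The question is an instance of a general one. Bonatti \cite{B} conjectured that a $C^1$-generic diffeomorphism far from homoclinic tangencies has finitely many chain recurrence classes. Strengthening a conjecture of Palis \cite{P}, he also conjectured that robust cycles are the only obstruction to hyperbolicity. The first case to understand is partial hyperbolicity with one-dimensional center, for which our skew products are the basic model. In that setting Crovisier, Potrie, and Sambarino \cite{CPS} proved that, open and densely, there are finitely many quasi-attractors. See also \cite{CP,CSY}. The difficulty with general classes is that their central exponents can tend to zero, so that their invariant manifolds have no definite size.

Let us summarize our results; precise statements are in Section~\ref{s.statements}. Theorem~\ref{t.finite} proves the finiteness conjecture for step skew products over any subshift of finite type. Theorem~\ref{t.dichotomy} shows that each class is either hyperbolic or carries a robust cycle and a blender. Theorem~\ref{t.holder} extends the finiteness to fiber maps depending on the whole sequence. Theorem~\ref{t.diffeo} extends it to diffeomorphisms near skew products over linear horseshoes of any dimension.

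The proof rests on the fact that a limit of distinct classes cannot be hyperbolic. It is therefore enough to connect every nonhyperbolic set, by true orbits, to an interval that stays in one class under perturbation. We first make the fiber maps affine except near finitely many points, chosen either nonrecurrent or already connected to such an interval. We then study the Birkhoff sums of the logarithm of the slope. If they are bounded above, we find two almost translations in opposite directions. If they are unbounded, their record times produce a heterodimensional cycle. Both configurations yield blenders.

Several tools are borrowed. Connecting orbits by translating all the fiber maps is an idea from \cite{KKO,GS}. Blenders, and their creation from cycles, are due to Bonatti and D\'iaz \cite{BD96,BD08}; the symbolic version is developed in \cite{BKR}. Lemma~\ref{l.pair} is an affine relative of Duminy's argument (see \cite{BR}), and Lemma~\ref{l.weak} follows the spirit of Ma\~n\'e \cite{M}. The passage from skew products to diffeomorphisms goes back to \cite{GI}.

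We do not treat orientation reversing fiber maps or the $C^r$ topology with $r>1$. We also do not prove Bonatti's conjecture for arbitrary partially hyperbolic diffeomorphisms: our bases are totally disconnected.

\subsection*{Organization of the paper}
Section~\ref{s.statements} contains the statements. For $k=1,\dots,4$, the proof of Theorem $k$ occupies Section $k+2$.

\section{Statement of results}\label{s.statements}

Fix a finite directed graph in which every vertex has incoming and outgoing edges. Let $\Sigma$ be its space of bi-infinite paths $\vartheta=(\vartheta_i)_{i\in\mathbb Z}$, with the shift $\sigma$. A graph with one vertex gives a full shift.

Let $M$ be $S^1$ or $[0,1]$. Assign to each edge $e$ a $C^1$ map $f_e\colon M\to M$ with positive derivative. We require $f_e$ to be a diffeomorphism if $M=S^1$, and to take values in $(0,1)$ if $M=[0,1]$. We denote by $\cS$ the space of the resulting step skew products of $\Sigma\times M$, with the $C^1$ distance between fiber maps. After recoding, this covers fiber maps depending on finitely many symbols.

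\subsection{Finitely many classes}
Write $z\ch z'$ if for every $\eps>0$ there is a nontrivial $\eps$-pseudo-orbit from $z$ to $z'$. The points with $z\ch z$ are called \emph{recurrent}. They split into the \emph{chain recurrence classes}, or simply \emph{classes}, defined by $z\ch z'\ch z$. These are compact invariant sets \cite{C}.

\begin{mteo}[Finiteness]\label{t.finite}
There is an open and dense subset of $\cS$ on which the number of chain recurrence classes is finite and locally bounded.
\end{mteo}

\begin{remark}
For these systems every class is locally maximal, so every quasi-attractor is an attracting set. Each $\alpha$-limit set lies in one class. Hence the maximal attractor $\bigcap_{n\ge0}F^n(\Sigma\times M)$ studied in \cite{DM} is the union of the unstable sets of finitely many isolated classes.
\end{remark}

\subsection{Hyperbolicity or blenders}
The \emph{exponent} of an invariant measure is the integral of $\log f'_{\vartheta_0}(x)$. A compact invariant set is \emph{hyperbolic} if its ergodic measures all have negative exponent, or all have positive exponent. Equivalently, the fibers are uniformly contracted, or uniformly expanded, along it. The words \emph{attracting} and \emph{repelling} refer to the fiber direction. A \emph{blender} (Definition~\ref{d.blender}) is an interval of the fiber covered by its images under finitely many contracting compositions of the fiber maps, or of their inverses.

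\begin{mteo}[Dichotomy]\label{t.dichotomy}
There is an open and dense subset of $\cS$ on which:
\begin{itemize}
\item[(1)] The number of classes is finite and locally constant, and every class contains a hyperbolic periodic orbit.
\item[(2)] Each class either is hyperbolic, or contains an attracting and a repelling periodic orbit and has a blender in its projection to the fiber. Both alternatives persist under perturbation.
\end{itemize}
\end{mteo}

\subsection{H\"older skew products}
Fix $\theta\in(0,1)$. Consider maps $G(\vartheta,x)=(\sigma(\vartheta),g_\vartheta(x))$, where $g_\vartheta$ is a $C^1$ circle diffeomorphism depending continuously on $\vartheta$ and $\theta<g_\vartheta'<\theta^{-1}$. Let
\[
\var_n(G)=\sup\{\|g_\vartheta-g_\xi\|_{C^0}\colon \vartheta_i=\xi_i\text{ for }|i|\le n\}.
\]
Let $\cH_\theta$ be the space of such maps with $\var_n(G)=O(\theta^n)$, with the distance
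\[
\sup_\vartheta\|g_\vartheta-\tilde g_\vartheta\|_{C^1}+\sup_n\theta^{-n}\var_n(G-\tilde G).
\]
Let $\cH^0_\theta$ be the subspace where $\var_n(G)=o(\theta^n)$.

\begin{mteo}[H\"older skew products]\label{t.holder}
The skew products with finitely many classes contain an open and dense subset of $\cH_\theta^0$.
\end{mteo}

\subsection{Diffeomorphisms}
Let $h$ be a diffeomorphism of a closed manifold $N$ with a \emph{linear horseshoe}. By this we mean a locally maximal set, conjugate to a subshift of finite type, with an isolating neighborhood $Q\subset\mathbb R^u\times\mathbb R^s$ on which $Dh=\operatorname{diag}(\theta^{-1}\mathrm{Id},\theta\,\mathrm{Id})$. Let $F_0$ be a $C^1$ diffeomorphism of $N\times S^1$ such that, over $Q$,
\[
F_0(b,x)=(h(b),f_b(x)),\qquad \theta<f_b'<\theta^{-1}.
\]
For $g$ near $F_0$, let $\Lambda_g$ be the maximal invariant set of $g$ in $Q\times S^1$.

\begin{mteo}[Diffeomorphisms]\label{t.diffeo}
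There are a neighborhood $\mathcal U$ of $F_0$ in $\mathrm{Diff}^1(N\times S^1)$ and an open and dense subset of $\mathcal U$ on which $g|_{\Lambda_g}$ has finitely many classes.
\end{mteo}

\subsection{Notation}
From now on $M=S^1$. To recover the interval case, regard $[0,1]$ as an arc of a circle. The classes of an interval system are those classes of a circle extension that lie over this arc. Restriction is a continuous open map from the circle systems sending $[0,1]$ into $(0,1)$ onto the interval systems, so it preserves open and dense sets.

Let $X$ be the disjoint union of one circle for each vertex. We view $f_e$ as a map from the circle at the source of $e$ to the circle at its target. The projection $\pi\colon\Sigma\times S^1\to X$ sends $(\vartheta,x)$ to the point $x$ of the circle at the source of $\vartheta_0$.

For a finite path $w$, the corresponding composition is $f_w$. It is a \emph{loop} if $w$ is closed. \emph{Images} and \emph{preimages} are taken under the maps $f_w$. Inequalities refer to lifts to $\mathbb R$. We write $F_t$ for the system with fiber maps $f_e+t$. Reversing the edges and inverting the maps gives the \emph{inverse system}, which has the same classes.

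\section{Finiteness of classes. Proof of Theorem~\ref{t.finite}}

\subsection{Preliminaries}
An $\eps$-\emph{chain} in $X$ is a sequence $x_0,\dots,x_n$, $n\ge1$, together with edges $e_j$ such that $|f_{e_j}(x_j)-x_{j+1}|<\eps$. Chains define the relation $\ch$, recurrent points, and classes in $X$. As usual, the relation $x\ch y$ is closed in $(F,x,y)$. Two points of a class can be joined by $\eps$-chains inside any neighborhood of the class.

\begin{lema}\label{l.proj}
The projection $\pi$ maps the classes of $F$ bijectively onto the classes in $X$.
\end{lema}

\begin{proof}
Pseudo-orbits project to chains, so each class of $F$ projects into a class $C\subset X$. Conversely, taking limits of closed chains, each point of $C$ lies on the projection of a full orbit that stays over $C$. Let $z,z'$ be points whose full orbits stay over $C$. Follow $z$ for $n$ steps, then an $\eps$-chain to $\pi(F^{-n}(z'))$, and then the orbit of $z'$. The edges used form a path. This gives a pseudo-orbit from $z$ to $z'$ whose jumps are small when $n$ is large and $\eps$ is small.
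\end{proof}

We use the lemma freely to identify the two kinds of classes. A \emph{trapping region} is an open set $U\subset X$ with finite boundary such that $f_e(\overline U)\subset U$ for every edge $e$. The next lemma also applies to systems of homeomorphisms.

\begin{lema}\label{l.trap}
\begin{itemize}
\item[(a)] Let $U$ be a trapping region and let $x\notin U$ satisfy $f_e(x)\in U$ for every edge leaving its vertex; this holds if $x\in\partial U$. Then no point near $x$ is recurrent for any system $C^0$-close to $F$.
\item[(b)] Every nonrecurrent point is as in (a) for some $U$. Given two classes, some trapping region contains exactly one of them.
\item[(c)] An interval of recurrent points lies in a single class.
\end{itemize}
\end{lema}

\begin{proof}
In (a), a chain with small jumps that starts near $x$ stays in a fixed compact subset of $U$ from its first step on. For (b), suppose that $x\not\ch y$. For small $\eps$, the endpoints of the $\eps$-chains starting at $x$ form an open set $U$ with $y\notin U$. It is a union of balls of radius $\eps$, so its boundary is finite, and it is trapping. Apply this with $y=x$, or with $x$ and $y$ in different classes. Finally, an interval meeting two classes meets the boundary of a trapping region, which gives (c).
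\end{proof}

Given finitely many classes, choose finitely many trapping regions that separate them pairwise. The \emph{block} of one of these classes is the intersection of the regions containing it with the exteriors of the other regions. As long as these regions remain trapping, a class that meets a block is contained in it.

\begin{lema}\label{l.shift}
Suppose that $x\ch y$. Let $x(t)$ be continuous and nondecreasing, and $y(t)$ continuous and nonincreasing, with $x(0)=x$ and $y(0)=y$. For every $\eps>0$ there are $|t|\le\eps$ and a nontrivial path along which $F_t$ sends $x(t)$ to $y(t)$.
\end{lema}

\begin{proof}
Lift an $\eps$-chain from $x$ to $y$. Along its edges, the $F_\eps$-orbit of $x(\eps)$ stays to the right of the chain, and the $F_{-\eps}$-orbit of $x(-\eps)$ stays to its left. Apply the intermediate value theorem.
\end{proof}

The continuation of an attracting periodic point is strictly increasing in $t$, and that of a repelling one is strictly decreasing. So they can serve as $x(t)$ and $y(t)$, respectively.

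We call an open interval of $X$ \emph{robust} for $F$ if it lies in a single class for every system in a neighborhood of $F$ in $\cS$.

\begin{lema}\label{l.generic}
A residual set of systems $F\in\cS$ satisfy:
\begin{itemize}
\item[(G1)] If $I,I'$ are open intervals and $x\ch y$ for some $x\in I$, $y\in I'$, then some image of $I$ meets $I'$.
\item[(G2)] Every class with nonempty interior in $X$ contains a robust interval.
\end{itemize}
\end{lema}

\begin{proof}
Consider intervals with rational endpoints. The systems for which some image of $I$ meets $I'$ form an open set. By Lemma~\ref{l.shift}, its closure contains all systems with $x\ch y$ for some $x\in I$, $y\in I'$. The systems for which $I$ lies in one class form a closed set. Remove the boundaries of these countably many open or closed sets.
\end{proof}

\subsection{A criterion for finiteness}
A \emph{piece} is a nonempty compact invariant subset of a class of $F$. A piece $Z$ is \emph{linked} to an open interval $B$ if $\pi(Z)$ meets both an image and a preimage of $B$.

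\begin{prop}\label{p.criterion}
If every nonhyperbolic piece of $F$ is linked to a robust interval, then the number of classes is bounded on a neighborhood of $F$ in $\cS$.
\end{prop}

\begin{proof}
Otherwise there are $G_n\to F$ with at least $n$ classes. By compactness of the Hausdorff metric, after passing to a subsequence we find distinct classes $K_n,K_n'$ of $G_n$ that converge to the same set $Z$. This set is a piece of $F$.

Suppose that $Z$ is linked to a robust interval $B$. For large $n$, both $\pi(K_n)$ and $\pi(K_n')$ meet an image and a preimage of $B$ under $G_n$. Both therefore coincide with the class containing $B$, a contradiction.

So $Z$ is hyperbolic, and by passing to the inverse system we may assume that it is contracting. For large $n$, the contraction is uniform for $G_n$ on intervals of a fixed size around the orbits of $K_n\cup K_n'$. Take nearby points $z\in K_n$ and $z'\in K_n'$. The future symbols of $z'$, applied to $\pi(z)$, give a sequence asymptotic to the projected orbit of $z'$. Hence $\pi(z)\ch\pi(z')$. The reverse relation holds by symmetry, again a contradiction.
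\end{proof}

\subsection{Two sources of blenders}

\begin{defi}\label{d.blender}
An open interval $B\subset X$ is a \emph{contracting blender} if there are loops $h_1,\dots,h_k$ and a $C^1$ coordinate in which
\[
\overline B\subset\bigcup_i h_i(B),\qquad h_i'<1\ \text{ on }\overline{3B}.
\]
Here $3B$ is the concentric interval of triple length. A \emph{blender} is a contracting blender for the system or for its inverse.
\end{defi}

Being a blender is a $C^1$-open condition. Given $x,y\in B$, choose points $y_n\in B$ with $y_0=y$ and $h_{i_n}(y_n)=y_{n-1}$. Then $h_{i_1}\circ\dots\circ h_{i_n}(x)\to y$, because the distance between the successive images of $x$ and $y_n$ starts below $|B|$ and decreases geometrically. So \emph{every blender is a robust interval}.

\begin{lema}\label{l.pair}
Let $h_\pm$ be loops with $h_-(x)<x<h_+(x)$, and let $d=\max|h_\pm(x)-x|$. Suppose that they are affine on $[x-100d,x+100d]$, with slopes satisfying $0<|s_\pm-1|<10^{-3}$. If $s_+$ and $s_-$ lie on opposite sides of $1$, suppose also that the affine extensions to $\mathbb R$ have different fixed points. Then $x$ lies in a blender.
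\end{lema}

\begin{proof}
We first find a coordinate in which both loops contract or both expand. If $s_+$ and $s_-$ lie on the same side of $1$, the given coordinate works. Otherwise, the affine functions $q_\pm(y)=h_\pm(y)-y$ have the same sign between their zeros. One zero is at distance at least $1000d$ from $x$, so there is a point $a$ between the zeros with $|a-x|>500d$. In the coordinate $\log|y-a|$, the derivative of $h_\pm$ at $y$ is
\[
\frac{s_\pm(y-a)}{s_\pm(y-a)+q_\pm(a)}.
\]
On $[x-100d,x+100d]$ these two numbers lie on the same side of $1$.

Passing to the inverses changes the constants negligibly, so we may assume that both loops contract. By symmetry assume that $d=x-h_-(x)$. Let $B=(x-3d,x+\rho)$, where $\rho\in(0,d)$ is so small that $h_+(x+\rho)>x+\rho$. We have
\[
h_-(x-3d)<x-3d,\qquad h_+(x-3d)<x-d<h_-(x+\rho).
\]
Hence $\overline B\subset h_-(B)\cup h_+(B)$.
\end{proof}

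\begin{lema}\label{l.cycle}
For $t$ in an open interval $T$, let $p_t$ and $r_t$ be the continuations of fixed points of loops $P$ and $R$ of $F_t$. Suppose that the fiber maps are affine near both orbits, that the multipliers satisfy $\lambda<1<\mu$, and that $\log\lambda/\log\mu$ is irrational. Suppose that $p_t$ and $r_t$ lie in the same class for every $t\in T$. Then, for an open and dense set of $t\in T$, there is a blender $B$ such that $r_t$ lies in an image of $B$ and $p_t$ lies in a preimage of $B$.
\end{lema}

\begin{proof}
The conclusion is open in $t$, so it suffices to find one such $t$ in an arbitrary subinterval of $T$. We shrink this subinterval several times. All compositions below depend on $t$. We may assume that there are fixed open intervals $W^s\ni p_t$ and $W^u\ni r_t$ that $P$ and $R^{-1}$, respectively, contract affinely into themselves.

Since $r_t\ch p_t$, Lemma~\ref{l.shift} gives, after shrinking, an open interval $I\subset W^u$ and a composition $\alpha$ with $\alpha(I)\subset W^s$. We have $p_t\ch r_t\ch y$ for every $y\in W^u$. So, after shrinking again, there is a composition $\beta$ with $\beta(p_t)\in I$. A third application gives a parameter $t_1$ and a composition $\gamma$ with $\gamma(p_{t_1})=r_{t_1}$.

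For a fixed large $n_0$, the loop $h=\beta\circ P^{n_0}\circ\alpha$ has an attracting fixed point $a\in I$ at the parameter $t_1$. Let $c=h'(a)\in(0,1)$. At this parameter, define $\kappa>0$ by
\[
\kappa\,\gamma'(p_{t_1})\,\alpha'(a)=1-c/4.
\]
Choose $\rho>0$ so small that $[a-10\rho,a+10\rho]\subset I$ and, on $J=[a-3\rho,a+3\rho]$,
\[
2c/3<h'<1,\qquad 1-c/2<\kappa\,\gamma'(p_{t_1})\,\alpha'<1.
\]

Put $b=a+\rho$. By irrationality we can let $m,n\to\infty$ with $\mu^m\lambda^n\to\kappa$. Consider the loop $L=R^m\circ\gamma\circ P^n\circ\alpha$. The function
\[
t\mapsto\gamma(P^n(\alpha(b)))-R^{-m}(b)
\]
converges uniformly to $\gamma(p_t)-r_t$, which is strictly increasing and vanishes at $t_1$. So there are parameters $t\to t_1$ for which $L(b)=b$. For large $m,n$, the interval $\gamma\circ P^n\circ\alpha(J)$ contains $R^{-m}(b)$ and has length at most $\mu^{-m}|J|$. It therefore lies in $R^{-m}(W^u)$, and $1-c/2<L'<1$ on $J$.

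Let $a_t$ be the continuation of $a$. Then
\[
h(b)-a_t\ge\tfrac{2c}{3}(b-a_t)>\tfrac c2(b-a_t)\ge L(a_t)-a_t.
\]
So for small $\eps>0$ the closure of $B=(a_t+\eps,b-\eps)$ is covered by $h(B)$ and $L(B)$. Thus $B$ is a blender, and it remains one for nearby parameters. Since $B\subset I$, it lies in the class of $p_t$ and $r_t$. Two more applications of Lemma~\ref{l.shift} give an image of $p_t$ in $B$, and then an image of $B$ containing $r_t$.
\end{proof}

\subsection{Locally affine systems}

\begin{prop}\label{p.affine}
Let $Y\subset X$ be a finite union of disjoint open intervals. Suppose that each fiber map of $G\in\cS$ is affine on each component of $Y$ in its domain, and that the logarithms of all these slopes are linearly independent over $\mathbb Q$. Then, for a residual set of $t$, every nonhyperbolic piece $Z$ of $G_t$ with $\pi(Z)\subset Y$ is linked to a blender.
\end{prop}

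\begin{proof}
A closed path together with an itinerary through the components of $Y$ determines an affine map, which we call a \emph{branch}. Even counting lifts, there are only countably many branches. By independence, no branch has slope $1$, and $\log\lambda/\log\mu$ is irrational whenever $\lambda<1<\mu$ are slopes of branches. The fixed point of a contracting branch increases strictly with $t$, and that of an expanding branch decreases strictly. Hence a residual set of $t$ satisfy the following two properties.
\begin{itemize}
\item[(i)] No contracting branch has the same fixed point as an expanding branch.
\item[(ii)] If an attracting and a repelling periodic orbit in $Y$ lie in the same class, then they satisfy the conclusion of Lemma~\ref{l.cycle}.
\end{itemize}
For (ii), note that being in the same class is a closed condition on $t$. Discard the boundary of this closed set and apply the lemma in its interior.

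Fix such a $t$, a piece $Z$, and $\varrho>0$ such that the $2\varrho$-neighborhood of $\pi(Z)$ lies in $Y$. For $z\in Z$ and $n\in\mathbb Z$, let $S_n(z)$ be the logarithm of the fiber derivative of $G_t^n$ at $z$. Put
\[
u(z)=\sup_{n\ge0}S_n(z),\qquad u^-(z)=\sup_{n\le0}S_n(z).
\]
For an ergodic measure, each of these functions is either finite almost everywhere or infinite almost everywhere.

\smallskip
\noindent\emph{Case 1: some ergodic measure $\nu$ on $Z$ has exponent zero and $u$ or $u^-$ is finite.}
We have
\[
S_1\le u-u\circ G_t,\qquad S_1\ge u^--u^-\circ G_t.
\]
Let $v$ be one of $u,u^-$ that is finite. The sequence $(v-v\circ G_t^n)/n$ tends to zero in measure, and so does $S_n/n$. By the ergodic theorem, the function $S_1-v+v\circ G_t$, which has constant sign, vanishes almost everywhere. Thus
\begin{equation}\label{e.cob}
S_n=v-v\circ G_t^n\le v\quad\text{almost everywhere.}
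\end{equation}

The measure $\pi_*\nu$ has no atoms. Indeed, the first returns to an atom are branches that fix it. By Kac's formula the logarithms of their slopes have mean zero, and none of them is zero. So some branch is contracting and another is expanding, which contradicts (i).

Choose a set $D\subset Z$ of positive measure on which $v$ takes values in an interval $[v_0,v_0+10^{-4}]$. We may assume that $\pi(D)$ lies in an interval of length less than $\varrho e^{-v_0-1}/100$. As there are no atoms, a typical $z\in D$ returns to $D$ both to the left and to the right of $x=\pi(z)$. Let $h_-$ and $h_+$ be the two corresponding loops. By \eqref{e.cob}, they are affine on the ball of radius $\varrho e^{-v_0-1}$ about $x$, and their slopes are within $10^{-3}$ of $1$. By (i) and Lemma~\ref{l.pair}, the point $x$ lies in a blender. So $Z$ is linked to it.

\smallskip
\noindent\emph{Case 2: there is no such measure.}
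As $Z$ is not hyperbolic, it carries an ergodic measure with nonnegative exponent. For this measure $u=\infty$. Take a typical point $z$, write $x_n=\pi(G_t^n(z))$, and choose times $n_k\to\infty$ such that
\[
S_{n_k}(z)\ge S_n(z)\ \text{ for }0\le n\le n_k,\qquad S_{n_k}(z)\to\infty,\qquad x_{n_k}\to x_+\in\pi(Z).
\]
For $k<l$, pull back the ball $B(x_{n_l},\varrho)$ along the orbit to time $n_k$. The intermediate preimages have radius at most $\varrho$, so the pullback is affine. If $k$ is large and $l$ is much larger, the final preimage is a tiny interval near $x_+$.

We obtain repelling periodic points $r_k\to x_+$ whose orbits lie in $Y$. The inverse of the loop of $r_k$ contracts $B(x_+,\varrho/2)$ to $r_k$. Hence $r_k\ch y$ for every $y$ in this ball. So the points $r_k$, for large $k$, lie in a single class, and this class contains their limit $x_+$. Fix one of them and call it $r$.

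The piece $Z$ also carries an ergodic measure with nonpositive exponent, and for it $u^-=\infty$. The same argument in backward time gives a point $x_-\in\pi(Z)$ and an attracting periodic point $p$ in the class of $x_-$. The orbit of $p$ lies in $Y$, and $x_-$ converges to $p$ under the loop of $p$.

Since $Z$ is a piece, $p$ and $r$ lie in the same class. Let $B$ be the blender given by (ii). An image of $B$ contains a neighborhood of $r$, so a further image contains $x_+$. A preimage of $B$ contains a neighborhood of $p$, so a further preimage contains $x_-$. Thus $Z$ is linked to $B$.
\end{proof}

\subsection{Moving the nonlinearity to controlled points}

\begin{prop}\label{p.linear}
Let $F$ satisfy (G1) and (G2). Choose a robust interval $B_C$ in each class $C\subset X$ with nonempty interior. Then $F$ is approximated in $\cS$ by systems for which every nonhyperbolic piece is linked either to a blender or to an interval $B_C$ that is still robust.
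\end{prop}

\begin{proof}
Fix $\eta>0$.

\smallskip
\noindent\emph{Step 1: two scales.}
Choose $\delta_0>0$ so that the derivatives $f_e'$ oscillate by less than $\eta$ on intervals of length $\delta_0$. Only finitely many classes $C_1,\dots,C_k$ contain an interval of length $\delta_0/2$. Put $B_i=B_{C_i}$. Choose $\eta_0\in(0,\eta)$ so that each $B_i$ lies in a single class for every system $\eta_0$-close to $F$.

Next choose $\delta<\delta_0$ so that the $f_e'$ oscillate by less than $\eta_0/2$ on intervals of length $\delta$. Separate by trapping regions the finitely many classes that contain an interval of length $\delta/2$. Let $A_i$ be the block of $C_i$.

\smallskip
\noindent\emph{Step 2: nodes.}
We construct a finite set $E\subset X$ of \emph{nodes} containing the boundaries of these trapping regions. The components of $X\setminus E$ are called \emph{cells}. All cells will have length less than $\delta_0$, and those in some $A_i$ will have length less than $\delta$. Each node $x$ will satisfy one of the following conditions.
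\begin{itemize}
\item[(N1)] The point $x$ is as in Lemma~\ref{l.trap}(a) for a trapping region $U$ with $\partial U\subset E$.
\item[(N2)] The point $x$ lies on a finite orbit of the fiber maps that is contained in $E$ and that starts and ends in the same $B_i$.
\end{itemize}

Let $I$ be an open interval of length $\delta_0/2$, or an open interval of length $\delta/2$ inside some $A_i$. By Lemma~\ref{l.trap}(c) and the choice of blocks, either $I$ contains a nonrecurrent point or $I$ lies in some $C_j$. In the first case, add that point to $E$, together with the boundary of its trapping region. In the second case, (G1) gives an image of $B_j$ meeting $I$, and then an image of the intersection meeting $B_j$. Add to $E$ a resulting finite orbit from $B_j$ through $I$ to $B_j$. Finitely many intervals $I$ suffice to obtain the required lengths.

\smallskip
\noindent\emph{Step 3: the perturbation.}
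Let $G_0$ be the system of homeomorphisms that agrees with $F$ on $E$ and is affine on each cell. Each cell has the same images under the fiber maps of $G_0$ as under those of $F$. So the regions above are still trapping, and (N1) and (N2) hold for $G_0$. Hence there are a neighborhood $V$ of $E$ and a $C^0$-neighborhood $\mathcal N$ of $G_0$ with the following property:
\begin{equation}\label{e.V}
\begin{gathered}
\text{for a system in $\mathcal N$, each recurrent point of $V$ lies}\\
\text{in both an image and a preimage of some $B_i$.}
\end{gathered}
\end{equation}

Round off $G_0$ very close to the nodes, and change its slopes slightly. This gives $G\in\cS\cap\mathcal N$ such that, for each edge $e$ and each cell $J$ in its domain:
\begin{itemize}
\item $g_e$ has the same values and derivatives as $f_e$ at the endpoints of $J$;
\item $|g_e'-f_e'|<\eta$ on $\overline J$, and $|g_e'-f_e'|<\eta_0/2$ on $\overline J$ if $J\subset A_i$ for some $i$;
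\item $g_e$ is affine on an open subinterval of $J$ that contains $J\setminus V$.
\end{itemize}
We can take the logarithms of the slopes to be rationally independent. Then $G$ is $\eta$-close to $F$ and satisfies the hypotheses of Proposition~\ref{p.affine} for a set $Y\supset X\setminus V$.

\smallskip
\noindent\emph{Step 4: the intervals $B_i$ are robust for $G$.}
Let $G^i$ agree with $G$ on the cells in $A_i$ and with $F$ on the other cells. This is a $C^1$ system that is $\eta_0/2$-close to $F$, and the separating regions are trapping for it. Let $\xi$ be a small $C^1$ perturbation of the fiber maps. Then $B_i$ lies in a single class of $G^i+\xi$, and that class is contained in $A_i$. Its points can be joined by chains inside $A_i$, where $G^i+\xi=G+\xi$. So $B_i$ lies in a single class of $G+\xi$.

\smallskip
Finally, take a small $t$ given by Proposition~\ref{p.affine}, and let $Z$ be a nonhyperbolic piece of $G_t$. If $\pi(Z)$ meets $V$, then $Z$ is linked to some $B_i$ by \eqref{e.V}. Otherwise $\pi(Z)\subset Y$, and $Z$ is linked to a blender.
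\end{proof}

\subsection{Proof of Theorem~\ref{t.finite}}
By Lemma~\ref{l.generic} and Proposition~\ref{p.linear}, the hypothesis of Proposition~\ref{p.criterion} holds for a dense set of systems. Each of them has a neighborhood on which the number of classes is bounded. \qed

\section{Hyperbolicity or blenders. Proof of Theorem~\ref{t.dichotomy}}

\subsection{Weak periodic orbits}
We use Atkinson's theorem \cite{A}: the Birkhoff sums $S_n$ of an integrable function with mean zero, over an ergodic probability preserving map, satisfy $\liminf_n|S_n|=0$ almost everywhere.

\begin{lema}\label{l.weak}
Let $F\in\cS$ have $C^2$ fiber maps, and let $\nu$ be an ergodic measure with nonnegative exponent. For every $\eta>0$ there are $|t|\le\eta$ and a periodic orbit of $F_t$ with exponent greater than $-\eta$ whose projection lies within $\eta$ of $\pi(\operatorname{supp}\nu)$.
\end{lema}

\begin{proof}
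Suppose not. Choose a small $\delta\le\eta$ such that the functions $\log f_e'$ oscillate by at most $\eta/2$ on intervals of length $\delta$. By Atkinson's theorem, or by the ergodic theorem if the exponent is positive, there is $z\in\operatorname{supp}\nu$ with $\sum_{n\ge0} e^{S_n(z)}=\infty$. Put $x_n=\pi(F^n(z))$. Let $I$ be an open interval centered at $x_0$, and let $I_n\ni x_n$ be its images along the orbit of $z$.

Suppose that $|I_m|\le\delta$ for all $m\le n$. We claim that
\begin{equation}\label{e.overlap}
j<k\le n,\quad I_j\cap I_k\neq\emptyset\quad\Longrightarrow\quad |I_k|\le e^{-\eta(k-j)/2}|I_j|.
\end{equation}
Take $y\in I_j\cap I_k$, and let $h_t$ be the loop of $F_t$ from time $j$ to time $k$. By symmetry assume that $h_0(y)\ge y$, and let $t$ decrease from $0$ to $-\delta$. If at some step $m$ the $F_t$-orbit of $y$ lies at or to the left of the left endpoint of $I_m$, the same holds at all later steps, and so $h_t(y)<y$. For $t=-\delta$ this happens at the first step. Hence $h_t(y)=y$ for some $t\in[-\delta,0]$, and the resulting periodic orbit stays in the intervals $I_m$. By assumption its exponent is at most $-\eta$. The choice of $\delta$ now gives \eqref{e.overlap}.

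Call $j\le n$ a \emph{root} if $I_j$ is disjoint from all the earlier intervals. The intervals of the roots are pairwise disjoint. Going back through successive intersections, each $m\le n$ has a root $j\le m$ with $|I_m|\le e^{-\eta(m-j)/2}|I_j|$. Therefore
\[
\sum_{m\le n}|I_m|\le\frac{|X|}{1-e^{-\eta/2}}.
\]
Since the fiber maps are $C^2$, the maps $I\to I_m$, $m\le n$, have distortion bounded independently of $I$ and $n$.

If $|I_m|\le\delta$ held for all $m$, then $\sum e^{S_m(z)}$ would converge. So there is a largest $n=n(I)$ as above. By bounded distortion, $I_{n(I)}$ contains the ball $B(x_{n(I)},c)$, where $c>0$ does not depend on $I$. Also $n(I)\to\infty$ as $|I|\to0$.

Take a sequence of shrinking intervals along which $x_{n(I)}$ converges. Choose a late term $I'$ and a much later term $I$, and put $j=n(I')$ and $k=n(I)$. Then $j<k$, $|x_j-x_k|<c$, and $|I_j|<c$. So $I_j$ meets $I_k$ and is shorter than it. This contradicts \eqref{e.overlap}.
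\end{proof}

\subsection{Proof of Theorem~\ref{t.dichotomy}}
We use the following elementary perturbation. Keeping a finite set of points fixed in their images, we can prescribe slightly different derivatives at these points, and make the fiber maps affine near them, by a $C^1$-small change.

Take any nonempty open set on which the number of classes is bounded. Let $m(F)$ be the number of classes of $F$ that contain a hyperbolic periodic orbit. Blocks and hyperbolic periodic orbits persist, so $m$ is lower semicontinuous. It is therefore constant on a nonempty open subset $\mathcal O$ where it attains its maximum.

Suppose that a system in $\mathcal O$ has a class $C$ with no hyperbolic periodic orbit. Lemma~\ref{l.shift} makes a point of $C$ periodic, and a further perturbation makes its orbit hyperbolic. This orbit lies in the block of $C$, so $m$ increases, a contradiction. Thus all systems in $\mathcal O$ have exactly $m$ classes, which proves (1). Shrinking $\mathcal O$, we may assume that these classes lie in $m$ fixed blocks, one in each.

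Consider one of the blocks. If its class is hyperbolic for some system in $\mathcal O$, then it is hyperbolic for all nearby systems. Otherwise, for every system in $\mathcal O$, it carries ergodic measures with nonnegative and with nonpositive exponent. Apply Lemma~\ref{l.weak} to a $C^2$ system, and multiply the derivatives along the periodic orbit by $e^{2\eta}$. This gives a repelling periodic orbit in the block, and it persists. The same argument for the inverse system then gives an attracting one.

Make the fiber maps affine near these two orbits, with rationally independent logarithms of the slopes. The block contains only one class, so the two orbits lie in the same class for all small translations. Lemma~\ref{l.cycle} provides a blender in that class. Treating the $m$ blocks in turn proves (2). \qed

\section{H\"older skew products. Proof of Theorem~\ref{t.holder}}

\subsection{Preliminaries}
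Let $F\in\cH_\theta$ be a step skew product and let $G\in\cH_\theta$ be $\eps$-close to it, with $\eps$ small. Then $\var_n(G)\le\eps\theta^n$. Moreover $\theta_1\le g_\vartheta'\le\theta_1^{-1}$ for some $\theta_1>\theta$ depending only on $F$. Write $g^n_\vartheta$ for the fiber component of $G^n$.

\begin{lema}\label{l.holonomy}
If $\vartheta_i=\xi_i$ for all $i\ge0$, then for each $x$ there is a unique $x'$ such that $|g^n_\vartheta(x)-g^n_\xi(x')|=O(\theta^n)$. This distance is at most $C\eps\theta^n$ for all $n\ge0$, where $C$ depends only on $F$. The analogous statement holds in backward time if $\vartheta_i=\xi_i$ for all $i<0$.
\end{lema}

\begin{proof}
Consecutive terms of the sequence $(g^n_\xi)^{-1}\circ g^n_\vartheta(x)$ differ by at most $\eps\theta^n\theta_1^{-n-1}$. Let $x'$ be its limit. The same estimate, started at time $n$, gives the bound. Uniqueness follows from $\theta_1>\theta$.
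\end{proof}

In this situation we call the two points \emph{forward}, respectively \emph{backward}, \emph{asymptotic}.

\begin{prop}\label{p.holder}
Every step skew product in $\cH_\theta$ is $C^1$-approximated by step skew products, over the same graph, that have a neighborhood in $\cH_\theta$ on which the number of classes is bounded.
\end{prop}

\begin{proof}
Approximate first by a system that satisfies Theorem~\ref{t.dichotomy}, (G1), and (G2). Apply Proposition~\ref{p.linear}, taking $B_C$ to be a blender whenever $C$ is not hyperbolic. The hyperbolic classes stay hyperbolic, so no nonhyperbolic piece can be linked to their intervals. We obtain a step skew product $F$ all of whose nonhyperbolic pieces are linked to blenders.

Suppose that the number of classes is unbounded near $F$ in $\cH_\theta$. As in Proposition~\ref{p.criterion}, there are systems $G$ arbitrarily close to $F$ with two distinct classes $K,K'$ arbitrarily close to a fixed piece $Z$ of $F$. We show that $K\ch K'$. The reverse relation follows by symmetry, and this is a contradiction. By passing to the inverse, we may assume that $Z$ is contracting or is linked to a contracting blender.

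\smallskip
\noindent\emph{The contracting case.}
Take nearby points $z\in K$ and $z'\in K'$. Consider the sequence with the past of $z$ and the future of $z'$. Over it, let $\zeta$ be backward asymptotic to $z$, and let $\zeta'$ be forward asymptotic to $z'$. These two points are close. The forward orbit of $\zeta'$ has the same future symbols as $z'$ and stays $C\eps$-close to it in the fiber. So it is uniformly contracting on an interval of fixed size, and the orbit of $\zeta$ converges to it. Thus $K\ch K'$.

\smallskip
\noindent\emph{The linked case.}
Let $B$ be the blender, with loops $h_1,\dots,h_k$. Choose a compact interval $B'\subset B$ with $\overline B\subset\bigcup h_i(B')$. There are paths $w,w'$, and points $z\in K$, $z'\in K'$, such that $f_w(\pi(z))$ and $f_{w'}^{-1}(\pi(z'))$ lie in a compact subset of $B$ that does not depend on $G$.

Call a path $W$ \emph{good} if the following holds. Over every sequence whose future is $W$ followed by the future of $z'$, the point whose $|W|$-th iterate is forward asymptotic to $z'$ projects into $B$. By Lemma~\ref{l.holonomy}, changing the past moves this point by at most $C\eps$. For small $\eps$, the path $w'$ is good.

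Suppose that $W$ is good. Fix one past, let $y\in B$ be the corresponding point, and choose $i$ with $h_i^{-1}(y)\in B'$. Prefix to $W$ the path of $h_i$. For every past, the new point is within $O(\eps)$ of $h_i^{-1}(y)$, with a constant independent of $W$. So the longer path is good.

After $n$ such steps, consider the sequence that reads, in order, the past of $z$, the path $w$, the $n$ chosen loops, the path $w'$, and the future of $z'$. Over it there are an orbit backward asymptotic to that of $z$ and an orbit forward asymptotic to that of $z'$. The first lies in $B$ at the start of the first loop. The second lies in $B$ at the start of every loop. Along each loop the fiber map of $G$ is $C^1$-close to some $h_i$, so it contracts $3B$ uniformly. Hence the two orbits are exponentially close in $n$ after the last loop. Jumping from the first orbit to the second shows that $K\ch K'$.
\end{proof}

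\subsection{Proof of Theorem~\ref{t.holder}}
Let $G\in\cH^0_\theta$. Choose one sequence in each cylinder on the coordinates $|i|\le\ell$, and use its fiber map on the whole cylinder. This defines a skew product $G^\ell$. Its fiber maps converge to those of $G$ uniformly in the $C^1$ distance, and
\[
\sup_n\theta^{-n}\var_n(G-G^\ell)\le2\sup_{n\ge\ell}\theta^{-n}\var_n(G)\to0.
\]
So $G^\ell\to G$. After a recoding, which changes the distance by a bounded factor, $G^\ell$ is a step skew product. Now apply Proposition~\ref{p.holder}. \qed

\section{Diffeomorphisms. Proof of Theorem~\ref{t.diffeo}}

\subsection{Preliminaries}
Code the horseshoe by a shift $\Sigma$ whose one-symbol cylinders are small. The circles over the horseshoe form a normally hyperbolic lamination. By \cite{HPS}, for $g$ near $F_0$ the set $\Lambda_g$ is a disjoint union of $C^1$ circles
\[
L_\vartheta=\{(b_\vartheta(x),x)\colon x\in S^1\},\qquad g(L_\vartheta)=L_{\sigma(\vartheta)}.
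\]
These circles depend continuously on $\vartheta$ and are almost vertical.

If $g$ is $C^2$, the bundles of the splitting $E^s\oplus E^c\oplus E^u$ over $\Lambda_g$ are $\gamma$-H\"older. The exponent $\gamma\in(0,1)$ depends only on the rates of domination and on bounds for $Dg^{\pm1}$ \cite[Section 6.1]{BS}. So we may fix it on a neighborhood of $F_0$. Choose $\tau>0$ such that
\[
(\theta+\tau)^{1+\gamma}<\theta-\tau,\qquad \theta+2\tau<f_b'<(\theta+2\tau)^{-1}.
\]

Follow an orbit on one circle. Let $\Delta_j$ be the difference of $b$-coordinates, at equal $x$-coordinate, between its $j$-th point and the $j$-th image of a second circle. While the symbols of the two circles agree,
\[
\Delta_{j+1}=Dh\,\Delta_j+o(1)|\Delta_j|,
\]
where $o(1)\to0$ as $g\to F_0$. Consequently there is a neighborhood $\mathcal U$ of $F_0$ on which
\begin{equation}\label{e.leaves}
c(\theta-\tau)^n\le|b_\vartheta(x)-b_\xi(x)|\le C(\theta+\tau)^n,
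\quad\text{where } n=\min\{|i|\colon\vartheta_i\neq\xi_i\}.
\end{equation}
The same recurrence, with an error term, shows that perturbing $g$ within $\mathcal U$ moves each circle by at most a constant times the $C^0$ size of the perturbation.

\subsection{Proof of Theorem~\ref{t.diffeo}}
Let $g\in\mathcal U$ be $C^2$. We first perturb $g$ so that $g|_{\Lambda_g}$ becomes conjugate to a step skew product.

Fix a large $n$, and put $\delta=(\theta+\tau)^n$ and $d=(\theta-\tau)^n$. Then $\delta^{1+\gamma}/d\to0$ as $n\to\infty$. All constants below are independent of $n$. Recode $\Sigma$, using words on the coordinates $[-n,n]$ as vertices and words on $[-n,n+1]$ as edges. Let $\Lambda_e$ be the union of the circles in the cylinder of an edge $e$. By \eqref{e.leaves}, $\Lambda_e$ lies within $O(\delta)$ of each of its circles. Distinct sets $\Lambda_e$ are at distance at least a constant times $d$.

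Let $\beta$ be the $1$-form on $\Lambda_g$ with kernel $E^s\oplus E^u$ that agrees with $dx$ on $E^c$. It is $\gamma$-H\"older, and $g^*\beta=\varphi\beta$ for a $\gamma$-H\"older function $\varphi$.

For each vertex $v$, pick a circle $\{(b_v(y),y)\}$ in its cylinder. Along this circle, write $E^s\oplus E^u=\{dx=a(y)\cdot db\}$. Mollifying at scale $\delta$ gives a function $\tilde a$ with $|\tilde a-a|=O(\delta^\gamma)$ and $|\tilde a'|=O(\delta^{\gamma-1})$. The map
\[
(\xi,y)\mapsto(b_v(y)+\xi,\ y+\tilde a(y)\cdot\xi)
\]
is a $C^1$ chart on a tube whose radius is a large multiple of $\delta$. Denote its $y$-coordinate by $y_v$. Throughout the tube, $dy_v=\beta+O(\delta^\gamma)$, where $\beta$ is evaluated at any point of $\Lambda_g$ within distance $O(\delta)$.

For an edge $e$ from $v$ to $v'$, pick a circle in $\Lambda_e$. Define a circle diffeomorphism $s_e$ by requiring that
\[
\psi_e=y_{v'}\circ g-s_e\circ y_v
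\]
vanish on this circle. There $s_e'\circ y_v=\varphi+O(\delta^\gamma)$. So, within $O(\delta)$ of $\Lambda_e$,
\[
|d\psi_e|=O(\delta^\gamma),\qquad |\psi_e|=O(\delta^{1+\gamma}).
\]

Choose bump functions $\chi_e$ with disjoint supports and $|d\chi_e|=O(1/d)$, equal to $1$ within a small multiple of $d$ from $\Lambda_e$. In the chart of $v'$, subtract $\chi_e\psi_e$ from the $y$-component of $g$. The resulting diffeomorphism $\tilde g$ is at $C^1$ distance $O(\delta^\gamma+\delta^{1+\gamma}/d)$ from $g$, and at $C^0$ distance $O(\delta^{1+\gamma})=o(d)$. Its circles therefore lie in the interior of the regions where $\chi_e=1$. In these regions
\begin{equation}\label{e.step}
y_{v'}\circ\tilde g=s_e\circ y_v.
\end{equation}
So the symbolic coordinate and the functions $y_v$ conjugate $\tilde g|_{\Lambda_{\tilde g}}$ to the step skew product with fiber maps $s_e$. If $\mathcal U$ is small and $n$ is large, this skew product belongs to $\cH_{\theta+\tau}$.

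Now fix $n$. The same bump functions realize every sufficiently small $C^1$ perturbation of the maps $s_e$ by a small perturbation of $\tilde g$ that still satisfies \eqref{e.step}. By Proposition~\ref{p.holder}, we may thus assume that the step skew product has a neighborhood in $\cH_{\theta+\tau}$ on which the number of classes is bounded.

Let $\hat g$ be $C^1$-close to $\tilde g$. In the same coordinates, $\hat g|_{\Lambda_{\hat g}}$ is a skew product with fiber maps $s_e+\hat\psi_e\circ\iota_\vartheta$. Here $\iota_\vartheta$ parametrizes the circle $L_\vartheta$ of $\hat g$ by $y_v$, and $\hat\psi_e=y_{v'}\circ\hat g-s_e\circ y_v$. By \eqref{e.step}, the function $\hat\psi_e$ is $C^1$-small on a fixed neighborhood of these circles. By the upper bound in \eqref{e.leaves}, this skew product converges to the step skew product in $\cH_{\theta+\tau}$ as $\hat g\to\tilde g$.

Hence every diffeomorphism near $\tilde g$ has finitely many classes in its maximal invariant set. Since $\tilde g$ is arbitrarily close to $g$, and $C^2$ diffeomorphisms are dense in $\mathcal U$, the theorem follows. \qed

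\end{document}
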